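# Gaussian Beamforming Networks: Size-Independent Capacity Results for mmWave Relaying

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 1-2-1 model of millimeter wave relay networks assumes that every node aims each of its beams at a single neighbor. This paper removes that assumption. Nodes may shape their analog beams arbitrarily over resolvable paths, so that broadcast, interference and coherent cooperation are all possible. The main result is that the capacity is characterized by exchanging a maximum and a minimum in the 1-2-1 routing program. The exchanged program is an upper bound, and a fraction $1-\epsilon$ of it is achievable once the power is raised by a factor that depends only on $\epsilon$. This factor is independent of the number of relays, the topology, the node degrees and the channel gains. We also determine the cost of the 1-2-1 restriction: the worst ratio of capacity to single-beam routing is $(1+o(1))\ln\ln\mathrm{SNR}$, and it is below 3 up to 60 dB.

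## I. Introduction

Millimeter wave (mmWave) radios overcome path loss with antenna arrays, and they cover large areas through relays. Ezzeldin, Cardone, Fragouli and Caire [1] initiated the study of the capacity of such networks. In their 1-2-1 model a link operates only while its two ends aim at each other. For $N$ full-duplex relays they proved that routing comes within $O(N\log N)$ bits of capacity.

This leaves two questions open. The first concerns the model. An array with a single radio-frequency (RF) chain can divide its beam among several neighbors, and it can combine signals from several directions. The capacity of the 1-2-1 model is therefore not the capacity of the hardware it describes. The second concerns the gap, which in a large network can exceed the capacity itself.

We answer both questions for arbitrary topologies. The rate of 1-2-1 routing is a maximum over schedules of a minimum over cuts. We show that the capacity with arbitrary beams is described by the minimum over cuts of the maximum over schedules. This quantity bounds the capacity from above with no additive term. It is within an absolute constant factor of the capacity at every signal-to-noise ratio (SNR), and the factor tends to one at both high and low SNR, uniformly over all networks. We then compare the two programs. Single-beam routing is exactly optimal when it has only one bottleneck cut. In general it can lose an unbounded factor, whose worst-case growth we determine together with its leading constant.

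Some simplifications remain. We study one source and one destination, with known and constant channels, and we do not charge for steering. As in [1], the neighbors of a node must be more than a beam width apart. Finally, the constant in the main achievability theorem is very large, so at practical SNRs the useful numerical guarantee is the one for routing in Theorem 3.

**Related Work.** The 1-2-1 model was extended to half-duplex scheduling in [2] and to side-lobe leakage in [3], still with one target per beam. Beam steering is optimal for large point-to-point arrays [4], while split beams can outperform time division in a downlink [5].

For general Gaussian relay networks, the approximations in [6], [7] have an additive gap linear in $N$, and [6] also gives a multiplicative gap quadratic in the maximum degree. The additive gap is logarithmic for certain layered networks [8]. Niesen and Diggavi [9] obtained size-independent gaps for the symmetric diamond network and asked about general topologies. There, a linear additive gap is unavoidable for the cut-set bound [10], and even for any computable estimate [11]. We know of no earlier approximation for networks with adjustable beams that is independent of both size and degree.

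Our scheme uses the linear deterministic model [6], guard digits [12], decoding of linear combinations [13], bursty transmission as in [9], and the shifting technique of [14]. Describing a flow by a nonsingular submatrix goes back to [15]. Polymatroidal flows were applied to wireless networks in [16].

**Paper Organization.** Section II defines the network and bounds its capacity. Section III states the main results. Section IV constructs the coding scheme. The remaining proofs are in the appendices.

## II. System Model and Capacity Formulation

We write $[a:b]$ for a range of integers, $\log$ for the logarithm in base 2, and $\log^+x=\max\{\log x,0\}$. If $x$ is indexed by links and $A$ is a set of links, then $x(A)=\sum_{e\in A}x_e$.

The nodes are $[0:N+1]$, with source $0$ and destination $N+1$. The links form an arbitrary directed graph, possibly with cycles, in which no link enters $0$ or leaves $N+1$. Link $e=(i,j)$ has a coefficient $h_e\in\mathbb C\setminus\{0\}$, and $g_e=|h_e|^2$. The sets $\mathrm{out}(i)$ and $\mathrm{in}(j)$ of links leaving $i$ and entering $j$ are called *stars*. A *matching* has at most one link in each star. A *cut* is a set $\Omega$ of nodes containing $0$ but not $N+1$, and $\delta(\Omega)$ is the set of links from $\Omega$ to its complement $\Omega^c$.

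In each channel use, node $i$ has a transmit beam $(f_e)_{e\in\mathrm{out}(i)}$ and a receive beam $(w_e)_{e\in\mathrm{in}(i)}$. Both are complex vectors of Euclidean norm at most one. The scalar inputs and outputs satisfy

$$
Y_j=\sum_{e=(i,j)\in \mathrm{in}(j)} w_eh_ef_eX_i+Z_j, \tag{1}
$$

where the noises are independent $\mathcal{CN}(0,1)$. Relays are full-duplex and strictly causal. Each node has average power at most $P$ over the code block. The beams may vary with time according to a schedule that is part of the code. We call (1) a *beamforming network* and denote its capacity by $\mathsf C(P)$. Restricting every beam to a coordinate vector or zero gives the states of the 1-2-1 model.

**Remark 1.** Model (1) describes line-of-sight links between uniform linear arrays with amplitude and phase control. Let the arrays have $n_{\rm a}$ elements, and let link $e$ have matrix $h_e\,\mathbf a(\theta_e^{\rm r})\mathbf a(\theta_e^{\rm t})^H$, where $\mathbf a(\theta)=n_{\rm a}^{-1/2}(\exp(2\pi\sqrt{-1}\,l\theta))_{l=1}^{n_{\rm a}}$. Suppose that within each star the spatial frequencies at the common node are at least $1/(\eta n_{\rm a})$ apart modulo one, with $\eta<1$.

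By the Montgomery–Vaughan inequality [17], the Gram matrix of these steering vectors has its eigenvalues in $[1-\eta,1+\eta]$. The beams produced by antenna weights of norm at most one therefore fill the ball of radius $\sqrt{1-\eta}$ and lie in the ball of radius $\sqrt{1+\eta}$. Hence the capacity of the array network, side lobes included, lies between $\mathsf C((1-\eta)^2P)$ and $\mathsf C((1+\eta)^2P)$.

Define

$$
\Lambda=\{\lambda\ge0:\lambda(A)\le1\text{ for every star }A\},\qquad
\mathcal U(P)=\Big\{u\ge 0:\sum_{e\in\mathrm{out}(i)}\frac{u_e}{g_e}\le P\ \ \forall i\Big\}.
$$

Here $\lambda_e$ is the fraction of time given to link $e$, and $u_e$ is the average power arriving along it. The set $\Lambda$ is a bipartite matching polytope, so it is the convex hull of the matchings. Put

$$
V_\Omega(u,\lambda)=\sum_{e\in\delta(\Omega)}\lambda_e\log\Big(1+\frac{u_e}{\lambda_e}\Big),\qquad
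\Psi_\Omega(u)=\max_{\lambda\in\Lambda}V_\Omega(u,\lambda),
$$

where terms with $\lambda_e=0$ are zero. The function $V_\Omega$ is continuous and jointly concave, and so $\Psi_\Omega$ is concave. Our two programs are

$$
\mathsf C_{121}(P)=\max_{u\in\mathcal U(P)}\ \max_{\lambda\in\Lambda}\ \min_\Omega\ V_\Omega(u,\lambda), \tag{2}
$$

$$
\mathsf C^\star(P)=\max_{u\in\mathcal U(P)}\ \min_\Omega\ \max_{\lambda\in\Lambda}\ V_\Omega(u,\lambda). \tag{3}
$$

Program (2) is 1-2-1 routing with power control. Imposing $u_e=\lambda_ePg_e$ turns it into the approximate capacity of [1]. In (3), each cut may choose its own schedule.

**Theorem 1.** *Every beamforming network satisfies* $\mathsf C_{121}(P)\le\mathsf C(P)\le\mathsf C^\star(P)$.

The proof is in Appendix A. The next two remarks are proved in Appendix E.

**Remark 2.** Fixing the schedule in advance costs little when beams change slowly. Suppose each node may choose its beams from its message or past observations, but only at multiples of $T$ channel uses. If $\Delta$ is the largest out-degree, then the capacity is at most $(1+\Delta/T)\,\mathsf C^\star(6P)$.

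**Remark 3.** The function $\Omega\mapsto\Psi_\Omega(u)$ is submodular. Thus the minimum in the concave program (3) can be found without enumerating cuts, as was observed for other relay models in [18].

## III. Main Results

No single 1-2-1 schedule need be good for all the cuts in (3). Our main theorem shows that split beams can nevertheless serve all cuts at once.

**Theorem 2.** *For every $\epsilon\in(0,1/2]$ there is a number $\kappa=\kappa(\epsilon)\ge1$, with $\log\kappa=O(\epsilon^{-3}\log(1/\epsilon))$, such that every beamforming network satisfies*

$$
(1-\epsilon)\,\mathsf C^\star(P/\kappa)\ \le\ \mathsf C(P)\ \le\ \mathsf C^\star(P)\qquad\text{for all }P>0 .
$$

*Proof.* The upper bound is Theorem 1. The lower bound is proved in Section IV. ∎

Our second theorem measures how much is lost by pointing the beams. We say that a network has *SNR at most $S$* if $P\,g(\mathrm{in}(j))\le S$ for every node $j$. Let

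$$
\rho(S)=\min_{0<z\le\ln(1+S)}\ \max\Big\{\frac{\exp(z)-1}{z},\ 1+\ln\frac{\ln(1+S)}{z}\Big\}. \tag{4}
$$

**Theorem 3.** *Every beamforming network with SNR at most $S$ satisfies*

$$
\mathsf C(P)\le\mathsf C^\star(P)\le\rho(S)\,\mathsf C_{121}(P).
$$

*As $S\to\infty$, the supremum of $\mathsf C(P)/\mathsf C_{121}(P)$ over such networks of positive capacity is $(1+o(1))\ln\ln S$.*

*Proof.* See Appendix D. ∎

Taking $z=1.4$, $1.6$ and $1.89$ in (4) gives $\rho<2.2$ at 20 dB, $\rho<2.5$ at 30 dB and $\rho<3$ at 60 dB. The 1-2-1 abstraction is thus accurate within a small factor at practical SNRs, however large the network. The following lemma collects further consequences.

**Lemma 4.** *The following hold for all beamforming networks.*

- *(L1) $\mathsf C(P)\ge c\,\mathsf C^\star(P)$ for an absolute constant $c>0$.*
- *(L2) For every $\epsilon>0$ there is an $s(\epsilon)$ such that $\mathsf C(P)\ge(1-\epsilon)\mathsf C^\star(P)$ whenever $Pg_e\ge s(\epsilon)$ on every link.*
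- *(L3) If the SNR is at most $S$, then $\mathsf C(P)\ge(1-S/2)\,\mathsf C^\star(P)$.*
- *(L4) If only one cut attains the minimum at some optimal point of (2), then $\mathsf C(P)=\mathsf C_{121}(P)=\mathsf C^\star(P)$.*

**Proof of L1:** Concavity gives $\mathsf C^\star(P/\kappa)\ge\mathsf C^\star(P)/\kappa$. Apply Theorem 2 with $\epsilon=1/2$.

**Proof of L2:** This is shown after the statement of Lemma 6.

**Proof of L3:** The choice $z=\ln(1+S)$ in (4) gives $1/\rho(S)\ge\ln(1+S)/S\ge1-S/2$.

**Proof of L4:** Let $\Omega$ be the minimizing cut. Near the optimal point, the objective of (2) equals $V_\Omega$. The point is therefore a local maximum of $V_\Omega$ on $\mathcal U(P)\times\Lambda$, and by concavity a global one. Hence $\mathsf C^\star(P)\le\max V_\Omega=\mathsf C_{121}(P)$, and Theorem 1 applies. ∎

## IV. Proof of Theorem 2

Fix an integer $k\ge10$. For nonnegative link weights $x$, let $\nu_\Omega(x)$ be the largest weight of a matching contained in $\delta(\Omega)$. For a vector $p$ of node powers, give link $e=(i,j)$ the weight $\ell_e(p)=\log^+(p_ig_e)$.

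The proof has two parts. The first, proved in Appendix B, replaces the fractional matchings in (3) by random power bursts.

**Lemma 5.** *Let $\kappa_1=64k^3$. For every $u\in\mathcal U(P)$ there is a random power vector $p$ with $\mathbb E p_i\le\kappa_1P$ for all $i$ and*

$$
\mathbb E\,\nu_\Omega(\ell(p))\ge(1-2/k)\,\Psi_\Omega(u)\quad\text{for every cut }\Omega .
$$

The second part achieves the best matching of every cut simultaneously.

**Lemma 6.** *There is a $\kappa_2\ge1$ depending only on $k$, with $\log\kappa_2=O(k^3\log k)$, such that every random power vector with $\kappa_2\,\mathbb Ep_i\le P$ for all $i$ satisfies*

$$
\mathsf C(P)\ \ge\ R:=(1-8/k)\min_\Omega\mathbb E\,\nu_\Omega(\ell(p)).
$$

For Theorem 2, take $k=\lceil10/\epsilon\rceil$ and $\kappa=\kappa_1\kappa_2$. Apply Lemma 5 to an optimal $u$ for $\mathsf C^\star(P/\kappa)$, and then apply Lemma 6.

For (L2), apply Lemma 5 to an optimal $u$ for $\mathsf C^\star(P)$, and set $p_i'=(P+p_i/\kappa_1)/(2\kappa_2)$. Then $\kappa_2\mathbb Ep_i'\le P$ and $p_i'g_e\ge\max\{Pg_e,p_ig_e\}/(2\kappa)$. If every $Pg_e\ge(2\kappa)^k$, it follows that $\ell(p')\ge(1-1/k)\ell(p)$. Lemma 6 gives $\mathsf C(P)\ge(1-11/k)\mathsf C^\star(P)$.

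It remains to prove Lemma 6. By monotone convergence we may assume that $p$ takes finitely many values. In Steps 1–4 we fix a value of $p$ and an ordering $\sigma$ of the nodes that starts at $0$ and ends at $N+1$. We build a scheme that is good for the cuts that are initial segments of $\sigma$. Step 5 mixes the orderings.

**Step 1. Classes of links.** Put

$$
D=3k,\qquad L=k^{D+1},\qquad G_0=8\lceil\log L\rceil .
$$

Draw an offset $o$ uniformly from $[4:D+3]$ and let $G_\gamma=G_0k^{o+(\gamma-1)D}$ for $\gamma\ge1$. For $\gamma\ge0$ define the integers

$$
b_\gamma=kG_\gamma,\qquad H_\gamma=G_{\gamma+1}/k,\qquad L_\gamma=H_\gamma/b_\gamma\le L .
$$

Class $\gamma$ will use $L_\gamma$ digits of $b_\gamma$ bits each, with guard spaces of order $G_\gamma$.

Discard the links with $\ell_e(p)=0$. For the others let $n_e=\ell_e(p)/2+k^2G_0$. Assign link $e$ to class $\gamma$ if $kb_\gamma\le n_e<H_\gamma$, and discard it if there is no such class. The latter happens only if $G_\gamma/k\le n_e<k^2G_\gamma$ for some $\gamma\ge1$. This holds for at most three offsets, so it has probability at most $1/k$.

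For a link in class $\gamma$ put $m_e=\lfloor n_e/b_\gamma\rfloor-1$. Then

$$
1\le m_e<L_\gamma,\qquad(1-2/k)\,n_e\le m_eb_\gamma\le n_e-b_\gamma. \tag{5}
$$

Choose a prime $q_\gamma$ between $2^{b_\gamma-4G_\gamma}$ and $2^{b_\gamma-3G_\gamma}$. Thus $q_\gamma>L$ and $\log q_\gamma\ge(1-4/k)b_\gamma$. From now on $\gamma$ ranges over the finitely many nonempty classes.

**Step 2. A sparse deterministic network for each class.** Given coefficients $a_e$ on the links of class $\gamma$, define a matrix $A^\gamma$ over $\mathbb F_{q_\gamma}$. Its columns are the pairs $(i,l)$ and its rows are the pairs $(j,t)$, where $i,j$ are nodes and $l,t\in[1:L_\gamma]$. The entry is $a_e$ if $e=(i,j)$ is in class $\gamma$ and $l+t=m_e+1$. All other entries are zero. This is a linear deterministic network in which link $e$ carries $m_e$ digits.

Let $A^\gamma_\Omega$ be the submatrix formed by the columns of nodes in $\Omega$ and the rows of nodes outside $\Omega$. Let $m^\gamma$ equal $m_e$ on class $\gamma$ and zero elsewhere. The next lemma, proved in Appendix C, is what removes the dependence on node degrees.

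**Lemma 7.** *There are coefficients $a_e\in[0:L]$ on class $\gamma$, with at most $L$ of them nonzero in any star, such that $\operatorname{rank}A^\gamma_\Omega\ge\nu_\Omega(m^\gamma)$ for every initial segment $\Omega$ of $\sigma$.*

Fix such coefficients for every class, and discard the links with $a_e=0$.

**Step 3. Beams and signals.** In each real dimension, node $i$ modulates digits $c_{i,\gamma,l}\in[0:q_\gamma-1]$ as

$$
x_i=\sum_\gamma\sum_{l=1}^{L_\gamma}c_{i,\gamma,l}\,2^{G_\gamma-lb_\gamma}.
$$

The term $(\gamma,l)$ is smaller than $2^{-(l-1)b_\gamma-2G_\gamma}$. In lexicographic order, each of these bounds is at most half the preceding one. The terms of classes below $\gamma$ are integer multiples of $2^{-G_\gamma}$, because $H_{\gamma-1}\le G_\gamma$. Therefore $0\le x_i<1$, and for $l<L_\gamma$,

$$
x_i\ \in\ 2^{-(l-1)b_\gamma-G_\gamma}\,\mathbb Z\ +\ c_{i,\gamma,l}\,2^{G_\gamma-lb_\gamma}\ +\ \big[0,\,2^{1-lb_\gamma-2G_\gamma}\big). \tag{6}
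$$

Node $i$ uses two such numbers as real and imaginary parts, and scales the result by $2^{k^2G_0}\sqrt{p_i}$. Its power is at most $\kappa_2p_i$, where $\kappa_2=2^{2k^2G_0+1}$. Since $G_0=O(k\log k)$, this has the size claimed in Lemma 6.

On discarded links set $f_e=w_e=0$. On a remaining link of class $\gamma$ set

$$
w_e=2^{-G_\gamma}\,\overline{h_e}/|h_e|,\qquad f_e=a_e\,2^{m_eb_\gamma+G_\gamma-n_e}.
$$

By (5), $f_e\le L2^{G_\gamma-b_\gamma}\le2^{-G_\gamma}$. Each beam thus has squared norm at most $\sum_\gamma L2^{-2G_\gamma}\le1$, as required. Since $2^{k^2G_0}\sqrt{p_i}\,|h_e|=2^{n_e}$, node $j$ observes in each real dimension

$$
y=\sum_\gamma\ \sum_{e=(i,j)\text{ in class }\gamma}a_e2^{m_eb_\gamma}x_i+z,\qquad z\sim\mathcal N(0,1/2). \tag{7}
$$

**Step 4. Recovering the deterministic outputs.** Fix a class $\gamma$ and $t\in[1:L_\gamma]$. Write $b=b_\gamma$ and $G=G_\gamma$, and put

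$$
U=2^{(t-1)b+G},\qquad Q=2^{b-2G},\qquad d=\sum_{\substack{e=(i,j)\text{ in class }\gamma\\ m_e\ge t}}a_e\,c_{i,\gamma,m_e+1-t}.
$$

Then $0\le d<L^2q_\gamma\le Q$, and $d\bmod q_\gamma$ is output $(j,t)$ of $A^\gamma$. We claim that

$$
y-z\ \in\ UQ\,\mathbb Z+Ud+[0,U/4]. \tag{8}
$$

The links in (7) are of three kinds.

1. *Class $\gamma$.* If $m_e\ge t$, apply (6) with $l=m_e+1-t$. It writes $2^{m_eb}x_i$ as a multiple of $UQ$, plus $Uc_{i,\gamma,l}$, plus a remainder below $U2^{-G}$. If $m_e<t$, then $2^{m_eb}x_i$ is itself below $U2^{-G}$. With the coefficients $a_e$, these remainders total at most $L^2U2^{-G}$.
2. *Classes $\gamma'<\gamma$.* Their whole contribution is at most $\sum_{\gamma'<\gamma}L^22^{H_{\gamma'}}\le2L^22^{G/k}\le2L^2U2^{-G/2}$.
3. *Classes $\gamma'>\gamma$.* Apply (6) in class $\gamma'$ with $l=m_e$. It writes $2^{m_eb_{\gamma'}}x_i$ as a multiple of $2^{G_{\gamma'}}$ plus a remainder below $2^{1-2G_{\gamma'}}$. The first part is a multiple of $UQ$, since $G_{\gamma'}\ge H_\gamma\ge tb$. With the coefficients, the remainders total at most $L^2\le L^2U2^{-G}$.

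All remainders are nonnegative, and their sum is at most $4L^22^{-G/2}U\le U/4$. This proves (8).

Consequently, rounding $y/U$ to the nearest integer and reducing modulo $Q$ returns $d$ whenever $|z|<2^{G_0}/4$. By Chebyshev's inequality, this condition fails with probability at most $8\cdot2^{-2G_0}\le1/(10k)$. The failures are independent over time and do not depend on the digits sent.

Since $\log q_\gamma>2k$, the Gilbert–Varshamov bound provides long linear codes over $\mathbb F_{q_\gamma}$ with rate tending to $1-1/k$ and relative distance at least $1/(2k)$. Encode every digit stream of class $\gamma$, at every node, with the same such code. Each stream $d\bmod q_\gamma$ is then the codeword of the corresponding linear combination of the data. With probability tending to one, the fraction of failures at every node is below $1/(4k)$, and all these combinations are decoded correctly.

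**Step 5. Serving all cuts.** For each ordering define

$$
F_\sigma(\Omega)=2(1-1/k)\ \mathbb E_{p,o}\sum_\gamma(\log q_\gamma)\operatorname{rank}A^\gamma_\Omega .
$$

Suppose the cut $\Omega$ is an initial segment of $\sigma$. Given $p$, take a matching that attains $\nu_\Omega(\ell(p))$. Each of its links of positive weight is assigned a class with probability at least $1-1/k$. In that case (5) gives

$$
2m_e\log q_\gamma\ge(1-2/k)(1-4/k)\,\ell_e(p).
$$

By Lemma 7, and since $(1-1/k)^2(1-2/k)(1-4/k)\ge1-8/k$, we obtain $F_\sigma(\Omega)\ge R$.

Each $F_\sigma$ is submodular on the subsets of nodes. To see this, take the columns of $A^\gamma$ that belong to $\Omega$ together with the unit vectors of the rows that belong to $\Omega$. The rank of this family is submodular in $\Omega$, and it equals $\operatorname{rank}A^\gamma_\Omega+L_\gamma|\Omega|$.

Now let $\mu$ be any probability distribution on cuts, and let $\pi_i=\mu\{\Omega:i\in\Omega\}$. Choose $\sigma$ so that $\pi$ is nonincreasing along it. The Lovász extension of a submodular function is convex [19], so Jensen's inequality gives

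$$
\mathbb E_{\Omega\sim\mu}F_\sigma(\Omega)\ \ge\ \int_0^1F_\sigma(\{i:\pi_i>\theta\})\,d\theta\ \ge\ R .
$$

By the minimax theorem, some distribution on orderings satisfies $\mathbb E_\sigma F_\sigma(\Omega)\ge R$ for every cut.

Divide a block of $n$ channel uses among the finitely many triples $(\sigma,p,o)$ in proportion to their probabilities, rounding down. Run Steps 3 and 4 in each part. The power constraint then holds for every choice of data.

Regard this block as one use of a discrete memoryless network. Its input $\mathbf X_i$ consists of all the data encoded by node $i$, and its output $\mathbf Y_j$ consists of all the combinations decoded by node $j$. For independent inputs, noisy network coding without compression [7] achieves every rate below

$$
\min_\Omega\ \Big[I(\mathbf X_\Omega;\mathbf Y_{\Omega^c}\mid\mathbf X_{\Omega^c})-H(\mathbf Y_\Omega\mid\mathbf X,\mathbf Y_{\Omega^c})\Big]. \tag{9}
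$$

Take uniform inputs. The alphabets have size $2^{O(n)}$, and with probability tending to one the outputs are the linear functions prescribed by the matrices $A^\gamma$. By Fano's inequality, the first term in (9) is at least $n\,\mathbb E_\sigma F_\sigma(\Omega)-o(n)$ and the second is $o(n)$. Letting $n\to\infty$ with the network fixed gives $\mathsf C(P)\ge R$. This proves Lemma 6 and Theorem 2. ∎

## Appendix A. Capacity Bounds: Proof of Theorem 1

Given $(u,\lambda)$, write $\lambda$ as a convex combination of matchings and operate them in turn. While link $e$ is active, point both beams along it and transmit with power $u_e/(\lambda_eg_e)$. The links do not interfere, and link $e$ supports the rate $\lambda_e\log(1+u_e/\lambda_e)$. The max-flow min-cut theorem gives the lower bound, as in [1].

For the upper bound, fix a code, a cut $\Omega$ and a channel use. Let $B$ be the matrix of gains $w_eh_ef_e$ from $\Omega$ to $\Omega^c$. Let $K=\mathbb E[X_\Omega X_\Omega^H]$, and let $u_e=g_e|f_e|^2\,\mathbb E|X_i|^2$ for $e=(i,j)$. Define the matching polynomial

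$$
\mathcal Z(u)=\sum_{M}\prod_{e\in M}u_e ,
$$

where $M$ runs over the matchings in $\delta(\Omega)$, including the empty one. We show that

$$
\log\det(I+BKB^H)\ \le\ \log\mathcal Z(u)\ \le\ \Psi_\Omega(u). \tag{10}
$$

**First inequality.** The determinant is the sum of the principal minors of $BKB^H$. View the $X_i$ as vectors in $L^2$. The minor indexed by a set $J\subseteq\Omega^c$ is the squared norm of the exterior product of the vectors $\sum_iB_{ji}X_i$, $j\in J$.

Expand this product. Terms that repeat a transmitter vanish, and the others are indexed by the set $\mathcal M_J$ of matchings in $\delta(\Omega)$ whose receivers are exactly $J$. By Hadamard's inequality, the term of $M$ has norm at most $\prod_{e\in M}|w_e|\sqrt{u_e}$. The triangle and Cauchy–Schwarz inequalities bound the minor by

$$
\Big(\sum_{M\in\mathcal M_J}\prod_{e\in M}|w_e|^2\Big)\Big(\sum_{M\in\mathcal M_J}\prod_{e\in M}u_e\Big).
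$$

The first factor is at most $\prod_{j\in J}\sum_{e\in\mathrm{in}(j)}|w_e|^2\le1$. Summing over $J$ gives $\mathcal Z(u)$.

**Second inequality.** Keep only the links of $\delta(\Omega)$ with $u_e>0$, and let $c$ be a supergradient of $\Psi_\Omega$ at $u$. Every $c_e$ is positive, because $\Psi_\Omega$ is unbounded in each coordinate.

The polynomial $\mathcal Z$ is affine in the variables of any one star. Vary the positive variables of that star over the simplex on which $\sum c_eu_e$ is constant. The maximum of $\mathcal Z$ is attained at a vertex, where only one of them is positive. Doing this for every star in turn gives a vector $u'$ supported on a matching, with $\mathcal Z(u')\ge\mathcal Z(u)$ and $c\cdot u'=c\cdot u$. Hence

$$
\log\mathcal Z(u)\le\sum_e\log(1+u_e')\le\Psi_\Omega(u')\le\Psi_\Omega(u)+c\cdot(u'-u)=\Psi_\Omega(u).
$$

By the cut-set argument and the Gaussian entropy bound, the rate of a reliable code is at most the time average of the left side of (10), up to a vanishing term. By concavity this is at most $\Psi_\Omega(\bar u)$, where $\bar u$ is the time average of $u$. The vector $\bar u$ lies in $\mathcal U(P)$ and does not depend on $\Omega$. Thus $\mathsf C(P)\le\mathsf C^\star(P)$. ∎

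## Appendix B. Random Power Bursts: Proof of Lemma 5

Let $m=16k^2$ and $v_e=4mu_e$. Draw independent variables $\xi_e$ uniformly from $(0,1)$, and set

$$
W_e=(v_e/\xi_e)^{1-1/k}\,\mathbb 1\{\xi_e\le v_e\},\qquad p_i=\sum_{e\in\mathrm{out}(i)}W_e/g_e .
$$

For $v_e\le1$ we have $\mathbb EW_e=kv_e$, and for $v_e>1$ we have $\mathbb EW_e=kv_e^{1-1/k}\le kv_e$. So $\mathbb Ep_i\le4mkP=\kappa_1P$. Moreover,

$$
\ell_e(p)\ge(1-1/k)\log^+(v_e/\xi_e). \tag{11}
$$

Fix a cut $\Omega$ and $\lambda\in\Lambda$. Let $\mu_e=\min\{\lambda_e,2u_e\}$, and consider only the links of $\delta(\Omega)$ with $\mu_e>0$. Put $c_e=\log(4u_e/\mu_e)$. Then

$$
\mu_ec_e\ge\lambda_e\log(1+u_e/\lambda_e). \tag{12}
$$

Indeed, if $\mu_e=2u_e$, the left side is $2u_e$ and the right side is at most $u_e/\ln2$. Otherwise $\mu_e=\lambda_e<2u_e$, and $4u_e/\lambda_e\ge1+u_e/\lambda_e$.

Let $t_e=\min\{1,m\mu_e\}$ and $y_e=(\mu_e/t_e)\,\mathbb 1\{\xi_e\le t_e\}$. The $y_e$ are independent, with mean $\mu_e$ and variance at most $\mu_e/m$, and $y_e\le\mu_e+1/m$. If $y_e>0$, then (11) gives $\ell_e(p)\ge(1-1/k)c_e$. For $e=(i,j)$ define

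$$
y_e'=\frac{y_e}{\max\{1,\,y(\mathrm{out}(i)),\,y(\mathrm{in}(j))\}}\ \ge\ y_e\Big[1-(y(\mathrm{out}(i))-1)^+-(y(\mathrm{in}(j))-1)^+\Big].
$$

Then $y'\in\Lambda$. Conditionally on $y_e>0$, each of the two star sums has mean at most $1+1/m$ and variance at most $1/m$. Its expected excess over one is therefore at most $1/m+1/\sqrt m\le1/(2k)$. It follows that $\mathbb Ey_e'\ge(1-1/k)\mu_e$.

Since $y'$ is a convex combination of matchings in $\delta(\Omega)$, inequality (12) yields

$$
\mathbb E\,\nu_\Omega(\ell(p))\ge\mathbb E\sum_ey_e'\,\ell_e(p)\ge(1-1/k)^2\sum_e\mu_ec_e\ge(1-2/k)V_\Omega(u,\lambda).
$$

Maximizing over $\lambda$ completes the proof. ∎

## Appendix C. Sparse Coefficients: Proof of Lemma 7

We first prove a form of the rank profile, or Bruhat, decomposition [20]. Let $A$ be a matrix over a field whose rows and columns carry real positions $\tau(\cdot)$. Let $A_\theta$ be the submatrix with rows of position greater than $\theta$ and columns of position at most $\theta$. We claim that there is a nonsingular, possibly empty, submatrix $A[\mathcal R,\mathcal C]$ such that

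$$
\operatorname{rank}A_\theta=|\{c\in\mathcal C:\tau(c)\le\theta\}|-|\{r\in\mathcal R:\tau(r)\le\theta\}|\quad\text{for every }\theta. \tag{13}
$$

If no nonzero entry $(r,c)$ has $\tau(r)>\tau(c)$, take the empty submatrix. Otherwise choose a nonzero entry that maximizes $\tau(r)-\tau(c)$, and let $A'$ be its Schur complement.

- If $\tau(c)\le\theta<\tau(r)$, the pivot lies in $A_\theta$, so $\operatorname{rank}A'_\theta=\operatorname{rank}A_\theta-1$.
- If $\theta<\tau(c)$, maximality implies that row $r$ of $A_\theta$ is zero. Passing to $A'_\theta$ only deletes that row.
- If $\theta\ge\tau(r)$, column $c$ of $A_\theta$ is zero for the same reason, and only that column is deleted.

Apply induction to $A'$, and add $r$ and $c$ to the resulting sets. This proves (13).

Now treat the $a_e$ as indeterminates over $\mathbb F_{q_\gamma}$. Apply the claim to $A^\gamma$, giving each row and column the position of its node in $\sigma$. For an initial segment $\Omega$, let $\mathcal R_\Omega$ and $\mathcal C_\Omega$ be the elements of $\mathcal R$ and $\mathcal C$ whose nodes lie in $\Omega$. Substituting the indicator of a matching $M\subseteq\delta(\Omega)$ for $a$ gives $A^\gamma_\Omega$ the rank $m^\gamma(M)$. A substitution cannot increase the rank, so

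$$
|\mathcal C_\Omega|-|\mathcal R_\Omega|\ge\nu_\Omega(m^\gamma).
$$

The determinant of $A^\gamma[\mathcal R,\mathcal C]$ is a nonzero polynomial. Each node owns at most $L$ rows and at most $L$ columns, so every monomial has degree at most $L$ in the variables of any star. Choose a monomial with a nonzero coefficient, and set all variables outside it to zero. At most $L$ variables remain in each star.

The remaining polynomial is nonzero and has degree at most $L$ in each variable. Since $q_\gamma>L$, it does not vanish at some point with all coordinates in $[0:L]$. At that point the columns $\mathcal C_\Omega$ of $A^\gamma[\mathcal R,\mathcal C]$ are independent. Deleting the rows $\mathcal R_\Omega$ leaves a submatrix of $A^\gamma_\Omega$ of rank at least $|\mathcal C_\Omega|-|\mathcal R_\Omega|$. ∎

## Appendix D. The Cost of Pointing: Proof of Theorem 3

Rates in this appendix are in nats.

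### A. A guarantee for routing

We use the max-flow min-cut theorem for polymatroidal networks [21]. Let $\psi$ be a monotone submodular function on sets of links, with $\psi(\emptyset)=0$. Consider flows $r$ such that $r(A)\le\psi(A)$ for every subset $A$ of a star. The largest value of such a flow is the minimum, over cuts $\Omega$ and partitions $\delta(\Omega)=A\cup B$, of

$$
\sum_i\psi(A\cap\mathrm{out}(i))+\sum_j\psi(B\cap\mathrm{in}(j)).
$$

Let $u$ be optimal in (3), and take $\psi(A)=\ln(1+u(A))$. For $\lambda\in\Lambda$ and any subset $A$ of a star, Jensen's inequality gives $\sum_{e\in A}\lambda_e\ln(1+u_e/\lambda_e)\le\psi(A)$. Hence there is such a flow $r$ of value at least $\mathsf C^\star(P)$. We keep only the links with $r_e>0$.

The function $\varphi(z)=(\exp(z)-1)/z$ increases from $1$ to $\infty$. Since $u_e>r_e$, we can define $z_e>0$ by $\varphi(z_e)=u_e/r_e$. Number the links of a star so that $z_1\le z_2\le\cdots$, and let $R_t=r_1+\dots+r_t$. Then

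$$
\exp(R_t)-1\le u_1+\dots+u_t\le R_t\,\varphi(z_t),
$$

which gives $R_t\le z_t$. Also $R_t\le\ln(1+S)$, because $u$ sums to at most $S$ over any star.

Let $z$ attain $\rho=\rho(S)$ in (4), and set

$$
z_e'=\max\{z_e,z\},\qquad\lambda_e=\frac{r_e}{\rho z_e'},\qquad u_e'=\frac{r_e\,\varphi(z_e')}{\rho}.
$$

Since $\rho\ge\varphi(z)\ge1$, we have $u'\le u$, and so $u'\in\mathcal U(P)$. On every star,

$$
\sum_t\frac{r_t}{z_t'}\le\sum_t\frac{R_t-R_{t-1}}{\max\{R_t,z\}}\le\int_0^{\ln(1+S)}\frac{dx}{\max\{x,z\}}=1+\ln\frac{\ln(1+S)}{z}\le\rho .
$$

Thus $\lambda\in\Lambda$. Finally, $\lambda_e\ln(1+u_e'/\lambda_e)=r_e/\rho$, so $\mathsf C_{121}(P)\ge\mathsf C^\star(P)/\rho$. Taking $z=1$ in (4) shows that $\rho(S)\le1+\ln\ln(1+S)$ for large $S$.

### B. Networks on which the guarantee is tight

Let $P=1$ and let $k$ be large. Put $K=k^2$, $B=k\ln^2k$ and $H=\sum_{t=1}^k1/t$. The network has main relays $v_1,\dots,v_K$, and a helper relay $x_{i,t}$ for each $i\le K-k$ and $t\in[1:k]$. Its links are:

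- $v_i\to x_{i,t}$, with $g_e=k^4\exp(B/t)$;
- $x_{i,t}\to v_{i+t}$, with $g_e=\exp(BH)$;
- $0\to v_i$ for $i\le k$ and $v_i\to N+1$ for $i>K-k$, with $g_e=\exp(BH)$.

Its SNR is at most $S_k=(k+1)\exp(BH)$, and $\ln\ln S_k=(1+o(1))\ln k$.

**Pointed beams.** Suppose $v_i$ gives time $\lambda_t$ and average power $p_t$ to helper $x_{i,t}$. The flow $F_{i,t}$ on that link satisfies

$$
F_{i,t}\le\lambda_t\ln\big(1+k^4\exp(B/t)\,p_t/\lambda_t\big)\le\lambda_t(B/t+4\ln k)+p_t .
$$

Hence $\sum_ttF_{i,t}\le B+4k\ln k+k$. Every route advances at least $K-2k$ positions along the main relays. Summing over $i$, we obtain

$$
\mathsf C_{121}\le\frac{K}{K-2k}(B+4k\ln k+k)=(1+o(1))B .
$$

**Split beams.** Let $r_t=B/t-B/(t+1)$ for $t<k$, and let $r_k=B/k$. Each $v_i$ with $i\le K-k$ divides its beam equally, so helper $t$ has SNR $s_t=k^3\exp(B/t)$. It uses superposition coding with cumulative powers $Q_0=0$, $Q_t=\exp(-B/(t+1))$ for $0<t<k$, and $Q_k=1$. On this degraded broadcast channel, helper $t$ receives the rate

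$$
\ln\frac{1+s_tQ_t}{1+s_tQ_{t-1}}\ \ge\ \ln\frac{k^3\exp(r_t)}{1+k^3}\ \ge\ r_t-k^{-3}\ \ge\ (1-1/k)\,r_t .
$$

Consider the flow that sends $r_t$ through every $x_{i,t}$, sends $B/i$ from the source to $v_i$ for $i\le k$, and forwards everything from the last $k$ main relays to the destination. Flow is conserved because $\sum_{t\ge i}r_t=B/i$. Its value is $BH$.

The links of the second and third kinds have capacity above $BH$, and no star carries more than $BH$. Their required time fractions therefore lie in $\Lambda$. They share no star with links of the first kind, so they can be scheduled with pointed beams while the broadcasts run.

Thus $\mathsf C\ge(1-1/k)BH$, and $\mathsf C/\mathsf C_{121}\ge(1-o(1))\ln k$. For a given $S$, take the largest $k$ with $S_k\le S$. Then $\ln k=(1+o(1))\ln\ln S$. ∎

## Appendix E. Proofs of Remarks 2 and 3

### A. Data-dependent beams

Fix a code and a cut $\Omega$, and condition on any private randomness in $\Omega^c$. The inputs and beams of $\Omega^c$ are determined by its past outputs. We may therefore subtract the signals that originate in $\Omega^c$. Call the remaining outputs $\tilde Y$.

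Consider one block of $T$ uses. Given the message and the past, $\tilde Y$ has differential entropy at least that of the noise. By Fano's inequality and the chain rule, it suffices to bound the excess of $h(\tilde Y\mid\text{past})$ over the noise entropy.

Write the input block of node $i\in\Omega$ as a scalar times a vector $\mathbf s_i\in\mathbb C^T$ with $\|\mathbf s_i\|^2=T$. The signal arriving along $e=(i,j)$ is then $A_e\mathbf s_i$ for a scalar $A_e$. Let $u_e=\mathbb E|A_e|^2$, and omit the links with $u_e=0$.

Choose $\alpha_i\ge0$. For each $i$ with $\alpha_i>0$, let a genie reveal every entry of $\mathbf s_i$ in independent Gaussian noise of variance $1/\alpha_i$, and every $A_e$ with $e\in\mathrm{out}(i)$ in independent Gaussian noise of variance $u_e/\alpha_i$. Conditioning on the genie lowers $h(\tilde Y\mid\text{past})$ by at most $(T+\Delta)\sum_i\log(1+\alpha_i)$.

Let $\beta_i=\alpha_i/(1+\alpha_i)$. Estimate $A_e\mathbf s_i$ by $\beta_i^2$ times the product of the two noisy observations, or by zero if $\alpha_i=0$. Expanding the square shows that the error has mean energy

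$$
Tu_e(1-\beta_i^2)\le\frac{2Tu_e}{1+\alpha_i}.
$$

At each time, the error is a multiple of the current signal plus terms containing an independent zero-mean factor. The combined error at a receiver is therefore uncorrelated with its current noise. The receive beams are known from the past and have norm at most one. By the Cauchy–Schwarz inequality and the Gaussian entropy bound, the excess entropy in nats is at most $(T+\Delta)\Phi$, where

$$
\Phi=\sum_{i\in\Omega}a_i+\sum_{j\notin\Omega}\ln B_j,\qquad a_i=\ln(1+\alpha_i),\qquad B_j=1+\sum_{e=(i,j)\in\delta(\Omega)}2u_e\exp(-a_i).
$$

Minimize $\Phi$ over $a\ge0$, as in matrix scaling, and set $\lambda_e=2u_e\exp(-a_i)/B_j$ on $\delta(\Omega)$. The optimality conditions give $\lambda(\mathrm{out}(i))\le1$, with equality if $a_i>0$. Also $\lambda(\mathrm{in}(j))=1-1/B_j\ge(\ln B_j)/B_j$. Hence $\lambda\in\Lambda$, and

$$
\Phi=\sum_e\lambda_e\ln\frac{2u_e}{\lambda_e}+\sum_j\frac{\ln B_j}{B_j}\le\sum_e\lambda_e\Big(1+\ln\frac{2u_e}{\lambda_e}\Big)\le\sum_e\lambda_e\ln\Big(1+\frac{6u_e}{\lambda_e}\Big).
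$$

So the block contributes at most $(T+\Delta)\Psi_\Omega(6u)$ bits. Averaging over the blocks and using concavity, as in Appendix A, proves Remark 2. ∎

### B. Submodularity

Let $\chi(t)=\sup_{s>0}(\log(1+s)-t)/s$ for $t\ge0$. This function is nonnegative and convex, and it tends to zero as $t\to\infty$. Lagrange duality gives

$$
\Psi_\Omega(u)=\inf_{a,b\ge0}\Big\{\sum_{i\in\Omega}a_i+\sum_{j\notin\Omega}b_j+\sum_{e=(i,j)}u_e\,\chi(a_i+b_j)\Big\}.
$$

The last sum may run over all links, since $a_i$ for $i\notin\Omega$ and $b_j$ for $j\in\Omega$ can be sent to infinity at no cost.

Take $(a,b)$ for $\Omega$ and $(a',b')$ for $\Omega'$, and let $\wedge$ and $\vee$ denote the coordinatewise minimum and maximum. Use $(a\wedge a',b\vee b')$ for $\Omega\cup\Omega'$ and $(a\vee a',b\wedge b')$ for $\Omega\cap\Omega'$. The total of the linear terms does not increase at any node. The total of the remaining terms does not increase on any link, by convexity of $\chi$. Hence $\Psi_{\Omega\cup\Omega'}+\Psi_{\Omega\cap\Omega'}\le\Psi_\Omega+\Psi_{\Omega'}$. ∎

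## References

[1] Y. H. Ezzeldin, M. Cardone, C. Fragouli and G. Caire, "Gaussian 1-2-1 networks: Capacity results for mmWave communications," arXiv:1801.02553.

[2] Y. H. Ezzeldin, M. Cardone, C. Fragouli and G. Caire, "Polynomial-time capacity calculation and scheduling for half-duplex 1-2-1 networks," arXiv:1901.02933.

[3] Y. H. Ezzeldin, M. Cardone, C. Fragouli and G. Caire, "Gaussian 1-2-1 networks with imperfect beamforming," arXiv:2005.06655.

[4] O. El Ayach, R. W. Heath, S. Abu-Surra, S. Rajagopal and Z. Pi, "The capacity optimality of beam steering in large millimeter wave MIMO systems," *IEEE SPAWC*, 2012.

[5] Z. Wei, L. Zhao, J. Guo, D. W. K. Ng and J. Yuan, "A multi-beam NOMA framework for hybrid mmWave systems," arXiv:1804.08303.

[6] A. S. Avestimehr, S. N. Diggavi and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, 2011.

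[7] S. H. Lim, Y.-H. Kim, A. El Gamal and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, 2011.

[8] R. Kolte, A. Özgür and A. El Gamal, "Capacity approximations for Gaussian relay networks," arXiv:1407.3841.

[9] U. Niesen and S. N. Diggavi, "The approximate capacity of the Gaussian N-relay diamond network," arXiv:1008.3813.

[10] X. Wu and A. Özgür, "Cut-set bound is loose for Gaussian relay networks," arXiv:1606.01374.

[11] R. Wydaeghe, "The uncomputability of Gaussian network capacity," arXiv:2612.51166.

[12] V. R. Cadambe, S. A. Jafar and S. Shamai, "Interference alignment on the deterministic channel and application to fully connected Gaussian interference networks," *IEEE Trans. Inf. Theory*, 2009.

[13] B. Nazer and M. Gastpar, "Compute-and-forward: Harnessing interference through structured codes," *IEEE Trans. Inf. Theory*, 2011.

[14] D. S. Hochbaum and W. Maass, "Approximation schemes for covering and packing problems in image processing and VLSI," *J. ACM*, 1985.

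[15] A. Amaudruz and C. Fragouli, "Combinatorial algorithms for wireless information flow," *ACM-SIAM SODA*, 2009.

[16] S. Kannan and P. Viswanath, "Capacity of multiple unicast in wireless networks: A polymatroidal approach," *IEEE Trans. Inf. Theory*, 2014.

[17] H. L. Montgomery and R. C. Vaughan, "Hilbert's inequality," *J. London Math. Soc.*, 1974.

[18] F. Parvaresh and R. Etkin, "Efficient capacity computation and power optimization for relay networks," arXiv:1111.4244.

[19] L. Lovász, "Submodular functions and convexity," in *Mathematical Programming: The State of the Art*, Springer, 1983.

[20] J.-G. Dumas, C. Pernet and Z. Sultan, "Fast computation of the rank profile matrix and the generalized Bruhat decomposition," *J. Symbolic Comput.*, 2017.

[21] E. L. Lawler and C. U. Martel, "Computing maximal 'polymatroidal' network flows," *Math. Oper. Res.*, 1982.
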